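\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\title{A short proof of the strong approximation for level exceedences of Student's $t$-statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When many Student's $t$-tests are carried out together, they are often calibrated as though they were independent. Hall and Wang (2010) justified this practice for data with short-range dependence and three moments, when the sample size grows faster than the logarithm of the number of tests. They showed that the high-level exceedences of the test statistics can be made to coincide, with high probability, with those of independent statistics. We give a short, self-contained proof of their theorem. A deterministic inequality reduces each exceedence to an event about bounded summands, one Taylor expansion controls exceedences in pairs, and the statistics are then exchanged for independent copies one at a time. No moderate deviation theorem, blocking argument or Poisson approximation is needed, and the resulting error bound is smaller than the original one.
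\end{abstract}

\noindent\textit{Keywords:} clipping; coupling; large deviation probability; multiple hypothesis testing; self-normalized sum; Student's $t$-statistic; upper tail independence

\section{Introduction}\label{sec1}

In a large multiple testing problem, only the most extreme test statistics lead to rejections. For the purpose of calibration, therefore, the statistics need not be independent. It is enough that the locations and sizes of their exceedences of a high level behave as they would under independence. Hall and Wang (2010) proved that this is so for $p$ Student's $t$-statistics, computed from $n$ data vectors whose components are $\kappa$-dependent. Their theorem asks only for bounded third moments, for correlations bounded away from~$1$ and for $\log p=o(n)$.

The original proof has an analytic part and a combinatorial part. The first takes a marginal tail bound from Wang and Hall (2009), and bounds the probability of a double exceedence by dividing it into five pieces, two of which are divided again. The second arranges the indices in large and small blocks, estimates the numbers of exceedences in blocks of each kind, and then assembles the coupling from the counts, positions and values of the exceedences.

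In this note we shorten both parts. The main observation concerns a single sample. Rescale the data, clip them to $[-1,1]$, and let $L$ and $Q$ be the sum and the sum of squares of the clipped values. By the Cauchy--Schwarz inequality, the $t$-statistic can be large only if $L\geq Q$ or $Q$ is large. Both events concern sums of bounded independent variables, and one moment generating function deals with both, for two samples at once. We need not count the large observations, or bound the sample variance from below. The blocks are replaced by a telescoping sum in which each term is controlled by probabilities of double exceedences, so no separate marginal bound is needed either. The only results that we quote are the existence of maximal couplings and of regular conditional distributions.

Several ingredients are well known. The passage from Student's statistic to a self-normalized sum is due to Efron (1969), and the clipping function is that of Huber (1964). Truncation combined with the Cauchy--Schwarz inequality, and exponential moments of a sum minus a sum of squares, are standard in the theory of self-normalized sums; see Shao (1997, 1999) and Jing \textit{et al.}~(2003). Hall and Wang (2010) use such exponential moments for pairs. Arratia \textit{et al.}~(1989) showed, by the Chen--Stein method, that pair probabilities control the total variation distance between locally dependent indicators and independent ones; for point processes, see Chen and Xia (2004). Our inequality (\ref{tv}) is of the same type, and we obtain it directly by the replacement device of Lindeberg (1922). The step that we have not seen elsewhere is the inclusion (\ref{incl}), which is what removes the case analysis.

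Delaigle \textit{et al.}~(2011) discuss the use of Hall and Wang's theorem in high-dimensional inference. More recently, Chernozhukov and Chetverikov (2026), Su and Zhao (2026) and Wu \textit{et al.}~(2026) have obtained Gaussian approximations for many self-normalized sums under much more general dependence. With three moments, those approximations concern levels of order $o(n^{1/6})$ or dimensions with $\log p=o(n^{1/3})$, and so they do not cover the range considered here. We know of no earlier proof of the theorem other than the original.

\section{Results and applications}\label{sec2}

\subsection{Model and main result}\label{sec2.1}

The data form an array $U_{ij}$, in which row $i$ is the sample for the $i$th test. For $1\leq i\leq p$, put
\[
\bar U_i=\frac1n\sum_{j=1}^nU_{ij},\qquad
S_i^2=\frac1n\sum_{j=1}^nU_{ij}^2-\bar U_i^2,\qquad
T_i=n^{1/2}\bar U_i/S_i .
\]
If $S_i=0$, then $T_i=\pm\infty$ according to the sign of $\bar U_i$, except that $0/0$ is read as~$1$. Limits are taken as $p\to\infty$. The sample size $n$, the level $t$ and the distribution of the array may all depend on~$p$.

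The assumptions are those of Hall and Wang (2010). For a constant $K$, and all $i$,
\begin{equation}\label{mom}
E(U_{i1})=d_i\geq0,\qquad \operatorname{var}(U_{i1})=1,\qquad E|U_{i1}|^3\leq K .
\end{equation}
For a fixed integer $\kappa\geq1$,
\begin{equation}\label{dep}
\parbox{0.82\textwidth}{the columns $(U_{1j},U_{2j},\ldots)$, $j\geq1$, are independent copies of a $\kappa$-dependent sequence, and $\rho\equiv\sup_{i\neq k}\operatorname{corr}(U_{i1},U_{k1})<1$.}
\end{equation}
Components more than $\kappa$ apart are independent, so $\rho\geq0$. The sample size satisfies
\begin{equation}\label{size}
\log p=o(n).
\end{equation}
Finally, with
\begin{equation}\label{gam}
\gamma=1+\tfrac14(1-\rho)
\end{equation}
and a fixed $\eta>0$, the level and the means satisfy
\begin{equation}\label{lev}
(1+\eta)\sqrt{2\gamma^{-1}\log p}\leq t=O\bigl(\sqrt{\log p}\bigr),\qquad
\max_{1\leq i\leq p}d_i=o\bigl(t/\sqrt n\bigr).
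\end{equation}
Hall and Wang bound the probability that their coupling fails by a quantity of the form
\begin{equation}\label{phi}
\phi(t)=\exp\{o(t^2)\}\bigl\{\exp(-t^2/4)+p\exp(-\gamma t^2/2)\bigr\}.
\end{equation}

\begin{theorem}\label{thm1}
Under \textup{(\ref{mom})--(\ref{lev})}, random vectors $T^{\mathrm{new}}=(T_1^{\mathrm{new}},\ldots,T_p^{\mathrm{new}})$ and $T'=(T_1',\ldots,T_p')$ can be constructed together so that
\textup{(i)}~$T^{\mathrm{new}}$ has the law of $(T_1,\ldots,T_p)$;
\textup{(ii)}~the components of $T'$ are independent, and $T_i'$ has the law of $T_i$ for each $i$; and
\textup{(iii)}~outside an event of probability at most
\begin{equation}\label{err}
\kappa p\exp\Bigl\{-\frac{t^2}{1+\rho}+o(t^2)\Bigr\},
\end{equation}
we have $T_i^{\mathrm{new}}=T_i'$ at every index $i$ for which either of these variables exceeds~$t$.
\end{theorem}

Since
\[
\frac1{1+\rho}=\frac12+\frac{1-\rho}{2(1+\rho)}>\frac12+\frac{1-\rho}8=\frac\gamma2,
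\]
the bound (\ref{err}) is dominated by the second term of (\ref{phi}). Thus the exceedences of the two vectors agree, in position and in value, with probability at least $1-\phi(t)$. This is Theorem~1 of Hall and Wang (2010).

\subsection{Applications}\label{sec2.2}

Consider any event that is determined by the positions and values of the exceedences of $t$, for example the event that at least $k$ true null hypotheses are rejected at that critical point. By Theorem~\ref{thm1}, computing its probability under independence causes an error no larger than (\ref{err}). For control of the family-wise error rate one takes $t\sim(2\log p)^{1/2}$. The error is then at most $p^{-(1-\rho)/(1+\rho)+o(1)}$, whereas (\ref{phi}) gives $p^{-(1-\rho)/4+o(1)}$.

\subsection{Generalizations}\label{sec2.3}

The proof uses (\ref{size}) and (\ref{lev}) only through their consequences
\begin{equation}\label{used}
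t\to\infty,\qquad t^2=o(n),\qquad \max_{1\leq i\leq p}|d_i|=o\bigl(t/\sqrt n\bigr),
\end{equation}
and it does not use the signs of the $d_i$. Subject to (\ref{used}), therefore, the error tends to zero whenever $t\geq(1+\eta)\{(1+\rho)\log p\}^{1/2}$. The term $o(t^2)$ in (\ref{err}) does not depend on $\kappa$, so this remains true if $\kappa$ diverges with $\log\kappa=o(\log p)$.

The third moment bound can be weakened to uniform integrability, over $i$ and $p$, of the variables $U_{i1}^2$. Indeed, it is used only to show that $E\{W^2\min(1,hW)\}\to0$ uniformly as $h\to0$, where $W=\max(|U_{i1}|,|U_{k1}|)$; see the lines following (\ref{taylor}). Uniform integrability is enough for that.

\section{Proof of Theorem \ref{thm1}}\label{sec3}

\subsection{Step 1: Reduction to bounded summands}\label{sec3.1}

Take $p$ so large that $t>1$. Adjoin to the data new rows, labelled $-1,\ldots,-p$, which are independent of one another and of the original array, with row $-i$ distributed as row $i$. Their $t$-statistics $T_{-1},\ldots,T_{-p}$ have the joint law required in (ii). The enlarged array still has independent and identically distributed columns and satisfies (\ref{mom}), with $d_{-i}=d_i$. Because $\rho\geq0$, the correlation between any two distinct rows is still at most~$\rho$.

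Put $s=t/(1+t^2/n)^{1/2}$, so that $s^2=t^2+o(t^2)$ by (\ref{used}). Let $\psi(x)=\max\{-1,\min(x,1)\}$ and, for $h>0$, define
\[
L_i=\sum_{j=1}^n\psi(hU_{ij}),\qquad Q_i=\sum_{j=1}^n\psi(hU_{ij})^2 .
\]
We claim that, whatever the value of $h$,
\begin{equation}\label{incl}
\{T_i>t\}\subseteq\{L_i\geq Q_i\}\cup\{Q_i>s^2\}.
\end{equation}

To see this, write $x_j=hU_{ij}$, $y_j=\psi(x_j)$ and $\|x\|=(\sum_jx_j^2)^{1/2}$. If $T_i>t$, then $\bar U_i>0$ and $n\bar U_i^2>t^2S_i^2$, which rearranges to $\sum_jx_j>s\|x\|$. Also $(x_j-y_j)(1-y_j)\leq0$, since $y_j\leq1$ always, and $y_j=1$ when $x_j>y_j$. That is, $y_j-y_j^2\geq x_j-x_jy_j$. Summing over $j$ and using the Cauchy--Schwarz inequality, we obtain
\[
L_i-Q_i\geq\sum_jx_j-\sum_jx_jy_j\geq\bigl(s-Q_i^{1/2}\bigr)\|x\| .
\]
The right-hand side is nonnegative unless $Q_i>s^2$, and (\ref{incl}) follows.

\subsection{Step 2: Probabilities of exceedences in pairs}\label{sec3.2}

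Let $q$ be the maximum of $P(T_i>t,T_k>t)$ over distinct $i,k\in\{\pm1,\ldots,\pm p\}$, and put $\theta=1/(1+\rho)\leq1$.

\begin{lemma}
Under the conditions of Theorem~\ref{thm1}, $q\leq\exp\{-\theta t^2+o(t^2)\}$.
\end{lemma}

To prove the lemma, fix $c\in(0,1)$ and define $h$ by $nh^2=ct^2$. By (\ref{used}), $h\to0$ and $\max_i|d_i|=o(h)$. The remainder terms below are uniform in $i\neq k$, and in coefficients $a,b,b'$ from any fixed bounded set. For all real $u$ and $v$, with $m=\max(|u|,|v|)$,
\begin{equation}\label{taylor}
\begin{split}
&\exp\bigl\{a\psi(u)+a\psi(v)+b\psi(u)^2+b'\psi(v)^2\bigr\}\\
&\qquad=1+a(u+v)+\tfrac12a^2(u+v)^2+bu^2+b'v^2+O\{m^2\min(1,m)\}.
\end{split}
\end{equation}
For $m\leq1$ this is Taylor's formula. For $m>1$ it holds because the left-hand side is bounded and the polynomial is $O(m^2)$.

Take $u=hU_{i1}$ and $v=hU_{k1}$. Then $E(u+v)=o(h^2)$, both $E(u^2)$ and $E(v^2)$ equal $h^2+o(h^2)$, and $E\{(u+v)^2\}\leq2(1+\rho)h^2+o(h^2)$. For the remainder, $E\{m^2\min(1,m)\}\leq E(m^3)\leq2Kh^3=o(h^2)$. The mean of (\ref{taylor}) is therefore at most $1+\{(1+\rho)a^2+b+b'\}h^2+o(h^2)$. Since the $n$ columns are independent and $1+z\leq e^z$,
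\begin{equation}\label{mgf}
E\exp\{a(L_i+L_k)+bQ_i+b'Q_k\}\leq\exp\bigl[\{(1+\rho)a^2+b+b'\}ct^2+o(t^2)\bigr].
\end{equation}

Apply Markov's inequality and (\ref{mgf}), first with $(a,b,b')=(\theta,-\theta,-\theta)$ and then with $(a,b,b')=(0,(1-c)^{-1},0)$. This gives
\begin{align*}
P(L_i\geq Q_i,\ L_k\geq Q_k)&\leq\exp\{-c\theta t^2+o(t^2)\},\\
P(Q_i>s^2)&\leq\exp\Bigl\{\frac{ct^2-s^2}{1-c}+o(t^2)\Bigr\}=\exp\{-t^2+o(t^2)\}.
\end{align*}
The second bound holds for $Q_k$ too, and $c\theta<1$, so (\ref{incl}) yields $q\leq3\exp\{-c\theta t^2+o(t^2)\}$. Hence $\limsup(t^{-2}\log q+\theta)\leq1-c$. As $q$ does not depend on $c$, the lemma follows on letting $c\uparrow1$.

\subsection{Step 3: Replacement and strong approximation}\label{sec3.3}

Let $X_i=T_i$ if $T_i>t$, and $X_i=0$ otherwise. For $0\leq i\leq p$, put
\[
Z_i=(X_1,\ldots,X_i,X_{-(i+1)},\ldots,X_{-p}).
\]
Thus $Z_p$ records the positions and values of the exceedences of the dependent statistics, and $Z_0$ records those of the independent ones.

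Fix a Borel set $B\subseteq[0,\infty]^p$. For $1\leq i\leq p$, let $\Delta_i=I(Z_i\in B)-I(Z_{i-1}\in B)$, where $I$ denotes an indicator. Let $\Delta_i^0$ be the same difference, computed after the coordinates in $N_i=\{k\geq1:i-\kappa\leq k<i\}$ have been set to zero in both vectors. The two modified vectors differ only in coordinate $i$, where one has $X_i$ and the other has $X_{-i}$. These two variables have the same law and, by (\ref{dep}), each is independent of the vector of remaining coordinates. Therefore $E(\Delta_i^0)=0$.

If $X_k=0$ for all $k\in N_i$, then nothing has been modified and $\Delta_i=\Delta_i^0$. If $X_i=X_{-i}=0$, then $\Delta_i=\Delta_i^0=0$. In every case $|\Delta_i-\Delta_i^0|\leq2$, and so
\[
|E(\Delta_i)|\leq2P(\Delta_i\neq\Delta_i^0)
\leq2\sum_{k\in N_i}\bigl\{P(T_k>t,T_i>t)+P(T_k>t,T_{-i}>t)\bigr\}\leq4\kappa q .
\]
The sum of the $\Delta_i$ telescopes, whence
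\begin{equation}\label{tv}
\sup_B|P(Z_p\in B)-P(Z_0\in B)|\leq4\kappa pq .
\end{equation}

Any two probability laws $\mu$ and $\nu$ on a Polish space are the marginals of a pair $(Y,Y')$ with $P(Y\neq Y')=\sup_B|\mu(B)-\nu(B)|$. This is the maximal coupling; see Lindvall (1992), Chapter~I. Take such a pair for the laws of $Z_p$ and $Z_0$. Given $(Y,Y')=(y,y')$, draw $T^{\mathrm{new}}$ from the conditional law of $(T_1,\ldots,T_p)$ given $Z_p=y$, and draw $T'$ from the conditional law of $(T_{-1},\ldots,T_{-p})$ given $Z_0=y'$. Regular versions of these laws exist because $[-\infty,\infty]^p$ is Polish. Then (i) and (ii) hold, and almost surely $Y$ and $Y'$ are the exceedence records of $T^{\mathrm{new}}$ and $T'$. By (\ref{tv}), they differ with probability at most $4\kappa pq$. The lemma now gives (iii), and the proof is complete.\qed

\section*{References}
\begingroup
\small
\setlength{\parindent}{-1.5em}
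\setlength{\leftskip}{1.5em}
\setlength{\parskip}{2pt}

\noindent\hspace*{-1.5em}Arratia, R., Goldstein, L. and Gordon, L. (1989). Two moments suffice for Poisson approximations: The Chen--Stein method. \textit{Ann. Probab.} \textbf{17} 9--25.

Chen, L.H.Y. and Xia, A. (2004). Stein's method, Palm theory and Poisson process approximation. \textit{Ann. Probab.} \textbf{32} 2545--2569.

Chernozhukov, V. and Chetverikov, D. (2026). High-dimensional moderate deviations and Gaussian bootstrap over rectangles. Preprint, arXiv:2612.11551.

Delaigle, A., Hall, P. and Jin, J. (2011). Robustness and accuracy of methods for high dimensional data analysis based on Student's $t$-statistic. \textit{J. R. Stat. Soc. Ser. B} \textbf{73} 283--301.

Efron, B. (1969). Student's $t$-test under symmetry conditions. \textit{J. Amer. Statist. Assoc.} \textbf{64} 1278--1302.

Hall, P. and Wang, Q. (2010). Strong approximations of level exceedences related to multiple hypothesis testing. \textit{Bernoulli} \textbf{16} 418--434.

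Huber, P.J. (1964). Robust estimation of a location parameter. \textit{Ann. Math. Statist.} \textbf{35} 73--101.

Jing, B.-Y., Shao, Q.-M. and Wang, Q. (2003). Self-normalized Cram\'er-type large deviations for independent random variables. \textit{Ann. Probab.} \textbf{31} 2167--2215.

Lindeberg, J.W. (1922). Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung. \textit{Math. Z.} \textbf{15} 211--225.

Lindvall, T. (1992). \textit{Lectures on the Coupling Method}. New York: Wiley.

Shao, Q.-M. (1997). Self-normalized large deviations. \textit{Ann. Probab.} \textbf{25} 285--328.

Shao, Q.-M. (1999). A Cram\'er type large deviation result for Student's $t$-statistic. \textit{J. Theoret. Probab.} \textbf{12} 385--398.

Su, Z.-Y. and Zhao, Y.-K. (2026). Sharp high-dimensional self-normalized central limit theorems. Preprint, arXiv:2611.31060.

Wang, Q. and Hall, P. (2009). Relative errors in central limit theorems for Student's $t$ statistic, with applications. \textit{Statist. Sinica} \textbf{19} 343--354.

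Wu, W., Guo, X. and Zhou, W.-X. (2026). Cram\'er-type Gaussian and bootstrap approximations for maxima of self-normalized sums. Preprint, arXiv:2612.20356.

\endgroup

\end{document}
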